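\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\Hz}{\mathbb H}
\newcommand{\Bz}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\dist}{\mathsf d}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\hb}{\widehat\beta}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\title{On the plug-in principle for local estimation\\ in functional linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

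\begin{document}
\maketitle

\begin{abstract}
If the slope of a functional linear model lies in an ellipsoid, a single estimator of the slope can be plugged into every linear functional and attains the minimax rate for each of them. We determine how far this principle extends. For a closed bounded convex class of slopes, it holds for all Gaussian regressors if and only if the difference set of the class is an ellipsoid up to a constant factor. The worst loss of the best plug-in estimator lies between two powers of a Banach--Mazur distance. For an orthosymmetric class and a given regressor satisfying a link condition, the principle holds if and only if a projection estimator achieves it. We then find the exact order of the unavoidable loss over Besov classes with $p\neq2$, including H\"older classes, and over Sobolev classes of unknown smoothness. In both cases it grows like a power of the sample size. The lower bounds hold for all estimators. The upper bounds are attained without knowledge of the covariance operator.
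\end{abstract}

\tableofcontents

\section{Introduction}

Functional linear regression explains a real response $Y$ by a random element $X$ of a separable Hilbert space $(\Hz,\ip{\cdot,\cdot})$ through
\begin{equation}\label{model}
Y=\ip{\beta,X}+\sigma\epsilon .
\end{equation}
We observe $n$ independent copies of $(Y,X)$, and the slope $\beta$ belongs to a class $\cF$. Recovering $\beta$ is an ill-posed problem, and the interest often lies in linear features $\ell(\beta)$ such as point values and weighted averages. Johannes and Schenk \cite{JS13}, extending work of Cai and Hall \cite{CH}, found the minimax rate for $\ell(\beta)$ when $\cF$ is an ellipsoid. Their estimator is $\ell(\hb)$, where $\hb$ is a projection estimator whose optimal dimension does not depend on $\ell$. One fitted curve thus answers every linear question at the best possible rate. We call this the \emph{plug-in principle}. It matters because a fitted curve is usually evaluated, averaged and contrasted in ways that were not specified in advance.

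The paper \cite{JS13} ends with two proposals: to select the dimension from the data, and to exploit sparse slopes by wavelet thresholding. For one functional at a time, much is known in both directions. Over any convex class the minimax risk is given by a modulus of continuity \cite{Don}, and unknown smoothness costs a logarithmic factor \cite{CL,JS12}. These procedures are tuned separately for each functional, so their outputs need not come from a common curve. The question we address is whether this is necessary.

We call the \emph{price} of an estimator $\tb$ the largest factor by which the maximal mean squared error of $\ell(\tb)$ exceeds the minimax rate for $\ell(\beta)$, as $\ell$ varies. Let $\Pi_n$ be the smallest possible price. Our results are the following.
\begin{enumerate}
\item[(a)] For a convex class, $\Pi_n$ is bounded for every Gaussian regressor if and only if $\cF-\cF$ lies between two multiples of an ellipsoid. If $\dist$ is the smallest ratio of such multiples, then the worst price is between $\dist^{2/3}$ and $\dist^2$ up to universal constants. The restriction to ellipsoids in \cite{JS13} is therefore the exact scope of the principle.
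\item[(b)] For an orthosymmetric class and a regressor satisfying a link condition, $\Pi_n$ lies between $\sqrt{\Pi_n^\circ}$ and $\Pi_n^\circ$ up to constants. Here $\Pi_n^\circ$ is an explicit bound for the price of the best projection estimator.
\item[(c)] For Besov classes $B^s_{p,q}$ and degree of ill-posedness $a$ we obtain the exact order of $\Pi_n$. It is bounded only for $p=2$. It equals $n^{1/(6(s+a)-1)}$ for $p=1$, where wavelet thresholding is optimal, and $n^{1/(4(s+a)+1)}$ for H\"older classes.
\item[(d)] For Sobolev classes of unknown smoothness we obtain the exact order of the price, logarithms included. It is polynomial in $n$. In particular, no data-driven dimension is nearly optimal for all functionals.
\end{enumerate}

The sufficiency part of (a) is essentially known. For a fixed design and an ellipsoid, the same spline estimator is minimax among linear estimators for all functionals \cite{Spe,Li}; see \cite{PWX} for random designs. The closest negative results that we know are those of Bickel and Ritov \cite{BR}. They ask for an estimator that is globally rate optimal and also efficient for smooth functionals, and they show that this fails if the family of functionals is too rich. Related conflicts are exhibited in \cite{CLZ} for global and point-wise risks and in \cite{RBGK} for Bayes procedures, while \cite{GM} gives positive results for undersmoothed kernel estimators. Our criterion involves no global risk, and it allows any amount of undersmoothing. For finitely many prescribed functionals, a polyhedral estimate loses only the logarithm of their number \cite{JN}. To our knowledge, the necessity part of (a) and the results (b)--(d) are new.

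The lower bounds rest on a bias--variance inequality, in the tradition surveyed and extended in \cite{DSH}. Its proof correlates the estimator with independent pieces of a random slope, as is done in tracing arguments for privacy \cite{DSSUV}. We combine it with a criterion of Lindenstrauss and Pe{\l}czy\'nski \cite{LP} for factorization through a Hilbert space. The duality for this factorization norm has also been used for lower bounds in privacy \cite{ENU}.

In Section~\ref{sec:meth} we define the price, the classes and the estimators. Section~\ref{sec:theory} gives the lower bounds, then the upper bounds, and then treats Besov and Sobolev classes. All proofs are deferred to the appendix.

\section{Methodology and notations}\label{sec:meth}

\subsection{Plug-in estimators and their price}

The following assumption is in force throughout.

\begin{assumption}\label{ass:basic}
The regressor $X$ is centered Gaussian with covariance operator $\Gamma$. The error $\epsilon$ is standard normal and independent of $X$, and $\sigma$ is known. The class $\cF\subset\Hz$ is closed, bounded and convex, and has more than one element.
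\end{assumption}

Dividing $(Y,X)$ by $\sigma$, we take $\sigma=1$. We write $\|h\|_\Gamma^2=\ip{\Gamma h,h}$ and $\varrho=1+\diam(\cF)^2\tr(\Gamma)$, and $|\cdot|$ is the Euclidean norm. The set $\cK=\cF-\cF$ is symmetric, convex and weakly compact. Its linear span is a Banach space $(\Bz,\|\cdot\|_\cK)$ with closed unit ball $\cK$. Let $\cK^\circ$ be the set of continuous linear functionals on $\Hz$ that are bounded by one on $\cK$. By the bipolar theorem, $\|h\|_\cK=\sup_{\ell\in\cK^\circ}\ell(h)$.

The modulus of continuity of a linear functional $\ell$, bounded on $\cF$, is
\[
\omega_n(\ell)=\sup\{\ell(h):\ h\in\cK,\ n\|h\|_\Gamma^2\le1\}.
\]
By homogeneity,
\begin{equation}\label{eq:mod}
|\ell(h)|\le\omega_n(\ell)\max\{\|h\|_\cK,\sqrt n\|h\|_\Gamma\},\qquad h\in\Bz .
\end{equation}
As in the white noise model \cite{Don}, the modulus gives the minimax rate for a single functional.

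\begin{prop}\label{prop:single}
For all $n$ and $\ell$,
\[
\tfrac1{16}\,\omega_n^2(\ell)\le\inf_{\tilde\ell}\sup_{\beta\in\cF}\Ex|\tilde\ell-\ell(\beta)|^2\le3\varrho\,\omega_n^2(\ell).
\]
\end{prop}

For an $\Hz$-valued estimator $\tb$, the \emph{price} $\Pi_n(\tb;\cF,\Gamma)$ is the smallest $\Pi\in[1,\infty]$ such that
\begin{equation}\label{eq:price}
\sup_{\beta\in\cF}\Ex|\ell(\tb)-\ell(\beta)|^2\le\Pi\,\omega_n^2(\ell)\quad\text{for all continuous linear functionals }\ell .
\end{equation}
We let $\Pi_n(\cF,\Gamma)$ be its infimum over all estimators, which may be randomized and may depend on $\cF$ and $\Gamma$. The plug-in principle is the statement $\sup_n\Pi_n(\cF,\Gamma)<\infty$.

\begin{rem}
Our lower bounds use only continuous functionals, which are weighted averages if $\Hz=L^2[0,1]$. The proofs of the upper bounds cover all linear functionals that are bounded on $\cF$, including point evaluations where these are well defined.\hfill$\square$
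\end{rem}

\subsection{Basic model assumptions}

Let $\dist(\cF)\in[1,\infty]$ be the infimum of all $d$ for which $\Bz$ carries a Hilbert norm $\|\cdot\|_E$ with
\begin{equation}\label{eq:BM}
\|h\|_E\le\|h\|_\cK\le d\,\|h\|_E,\qquad h\in\Bz .
\end{equation}
This is the Banach--Mazur distance of $\Bz$ to a Hilbert space. It equals one if $\cF$ is an ellipsoid. It is infinite for H\"older balls, for Besov balls with $(p,q)\ne(2,2)$, and for monotone functions with values in a bounded interval.

For the results on a given regressor we fix an orthonormal basis $(\psi_j)_{j\ge1}$ of $\Hz$, a positive, non-increasing and summable sequence $\gamma$, and a constant $\Lambda\ge1$. We use the normalized coordinates
\[
[f]_j=\sqrt{n\gamma_j}\,\ip{f,\psi_j},\qquad e_j=\psi_j/\sqrt{n\gamma_j},\qquad \ip{f,g}_n=\sum_j[f]_j[g]_j,\qquad |f|_n^2=\ip{f,f}_n .
\]
For an index set $I$ we put $f_I=\sum_{j\in I}[f]_je_j$.

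\begin{assumption}\label{ass:link}
For all $f\in\Hz$ we have $\Lambda^{-1}|f|_n^2\le n\|f\|_\Gamma^2\le\Lambda|f|_n^2$. The class $\cF$ is orthosymmetric: if $f\in\cF$ and $|[g]_j|\le|[f]_j|$ for all $j$, then $g\in\cF$.
\end{assumption}

The first condition does not depend on $n$, and it follows from the link condition of \cite{JS13} by the Heinz inequality. Under Assumption~\ref{ass:link} we write $\|\cdot\|_\cF=2\|\cdot\|_\cK$ for the gauge of $\cF$, which is infinite outside $\Bz$.

Our main illustration uses the blocks $B_m=\{2^m,\dots,2^{m+1}-1\}$, $m\ge0$, and $\gamma_j=2^{-2am}$ for $j\in B_m$, where $a>1/2$. For $1\le p,q\le\infty$ let $\nu=1/p-1/2$, $s>\max(\nu,0)$ and $u=s+a$. The Besov class $\cF^s_{p,q}$ is the unit ball of
\begin{equation}\label{eq:besov}
\|f\|_\cF=\Big\|\big(R_m^{-1}\|([f]_j)_{j\in B_m}\|_p\big)_{m\ge0}\Big\|_q,\qquad R_m=\sqrt n\,2^{-m(u-\nu)} .
\end{equation}
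This norm depends neither on $n$ nor on $a$. For a sufficiently regular wavelet basis it is equivalent to the norm of $B^s_{p,q}[0,1]$. The Sobolev ellipsoid $\cF^s_{2,2}$ is denoted by $\cF^s$.

\subsection{Penalized and thresholded estimators}

If \eqref{eq:BM} holds, fix $\beta_0\in\cF$ and define the penalized estimator
\[
\hb_E=\beta_0+\operatorname*{arg\,min}_{h\in\Bz}\Big\{\sum_{i=1}^n(Y_i-\ip{\beta_0+h,X_i})^2+\|h\|_E^2\Big\}.
\]

Under Assumption~\ref{ass:link} we start from a Galerkin estimator of the type used in \cite{JS13}, but of large dimension. Let $n\ge8$, $N=\lfloor n/2\rfloor$ and $M=\lfloor N/4\rfloor$. From $N$ of the observations compute
\[
x_i=(\ip{X_i,e_j})_{j\le M},\qquad G=\sum_{i\le N}x_ix_i^t,\qquad z=G^{-1}\sum_{i\le N}Y_ix_i .
\]
Let $\Omega$ be the event that all eigenvalues of $G$ are at least $1/(48\Lambda)$. Given thresholds $\tau_j\in[0,\infty]$, put
\[
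\hb_\tau=\mathbf 1_\Omega\sum_{j\le M}\operatorname{sign}(z_j)(|z_j|-\tau_j)_+\,e_j .
\]
The choice $\tau_j=0$ for $j\in I$ and $\tau_j=\infty$ otherwise gives the \emph{projection estimator} $\hb_I$. None of these estimators uses $\Gamma$. The performance of the best projection is described by
\begin{equation}\label{eq:proj}
\Pi_n^\circ(\cF)=\min_{I\subset\{1,\dots,M\}}\max\Big\{1,\ \sup_{f\in\cF}|f-f_I|_n^2,\ \sup_{|f|_n\le1}\|f_I\|_\cF^2\Big\}.
\end{equation}
This quantity is bounded when the coordinates split into two groups: on one the class is no larger than the unit ball of the noise, and on the other it is no smaller.

\section{Theoretical properties}\label{sec:theory}

\subsection{The lower bound}

An estimator with a small price has to be nearly unbiased, because some functionals can be estimated with the parametric rate. It also has to fluctuate little, because other functionals hardly vary on $\cF$. The next assertion measures the conflict between these requirements. Here and below, all random slopes and all measures on functionals have finite support.

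\begin{prop}\label{prop:key}
Let $\ip{\cdot,\cdot}_*$ be a positive semidefinite symmetric bilinear form on $\Hz$ with $|f|_*^2\le n\|f\|_\Gamma^2$ for all $f$. Let $h=h_1+\dots+h_k$, where the $h_i$ are independent and centered, $n\|h_i\|_\Gamma^2\le1/16$, and $\beta_0+h\in\cF$ almost surely. Suppose that for some $w>0$ and some probability measure $\mu$ on $\cK^\circ$,
\[
\Ex\ip{h,f}_*^2\le w^2\int\ell(f)^2\mu(d\ell)\qquad\text{for all }f\in\Hz .
\]
If $V=\Ex|h|_*^2>0$ and $V'=n\Ex\|h\|_\Gamma^2$, then
\[
\Pi_n(\cF,\Gamma)\ge\min\Big\{\frac V4,\ \frac{V^2}{64\,w^2V'}\Big\}.
\]
\end{prop}

Every class that is far from an ellipsoid contains such a random slope, for a suitable regressor.

\begin{theo}\label{theo:lower}
\begin{enumerate}
\item[(i)] If $0<d<\dist(\cF)$, there is a covariance operator $\Gamma_*$ of finite rank such that $\Pi_n(\cF,\Gamma_*/n)\ge d^{2/3}/256$ for all $n$.
\item[(ii)] If $\dist(\cF)=\infty$, there is a strictly positive nuclear operator $\Gamma$, not depending on $n$, such that $\limsup_{n\to\infty}\Pi_n(\cF,\Gamma)=\infty$.
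\end{enumerate}
\end{theo}

For orthosymmetric classes we obtain a bound for each given regressor.

\begin{theo}\label{theo:lowerortho}
Under Assumption~\ref{ass:link} there is a constant $c>0$, depending only on $\Lambda$, $\sum_j\gamma_j$ and $\diam(\cF)$, such that $\Pi_n(\cF,\Gamma)\ge c\,\Pi_n^\circ(\cF)^{1/2}$ for all $n\ge8$.
\end{theo}

\begin{rem}
Whenever the posterior mean of $\beta$ exists in $\Hz$, the posterior mean of $\ell(\beta)$ is obtained by plugging it in. All our lower bounds therefore apply to posterior means, whatever the prior.\hfill$\square$
\end{rem}

\subsection{The upper bound}

The first bound is a random design version of the result in \cite{Spe,Li}.

\begin{prop}\label{prop:ridge}
If \eqref{eq:BM} holds, then $\Pi_n(\hb_E;\cF,\Gamma)\le268\,\varrho\,d^2$ for all $n$ and $\Gamma$.
\end{prop}

\begin{theo}\label{theo:upper}
Under Assumption~\ref{ass:link} there are constants $c,C>0$, depending only on $\Lambda$, $\sum_j\gamma_j$ and $\diam(\cF)$, with the following property. Let $n\ge8$, $\beta\in\cF$ and $v_j=\exp\{-c(\tau_j-|[\beta]_j|)_+^2\}$. Then for all $\ell$,
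\[
\Ex|\ell(\hb_\tau)-\ell(\beta)|^2\le C\omega_n^2(\ell)\Big\{1+\sum_{j\le M}\min([\beta]_j^2,\tau_j^2)+\sup_{|y|\le1}\Big\|\sum_{j\le M}v_jy_je_j\Big\|_\cF^2\Big\}.
\]
In particular,
\begin{equation}\label{eq:projbound}
\Ex|\ell(\hb_I)-\ell(\beta)|^2\le C\omega_n^2(\ell)\Big\{1+|\beta-\beta_I|_n^2+\sup_{|f|_n\le1}\|f_I\|_\cF^2\Big\}.
\end{equation}
\end{theo}

The bounds are void if the supremum is infinite. Combining lower and upper bounds gives our main result. For part (i), note that $\Gamma_*/n$ satisfies $\varrho\le2$ when $n$ is large.

\begin{theo}\label{theo:main}
\begin{enumerate}
\item[(i)] The plug-in principle holds for every covariance operator if and only if $\dist(\cF)<\infty$. Moreover,
\[
\tfrac1{256}\,\dist(\cF)^{2/3}\le\sup_{n\ge1}\ \sup_{\Gamma:\,\varrho\le2}\Pi_n(\cF,\Gamma)\le536\,\dist(\cF)^2 .
\]
\item[(ii)] Under Assumption~\ref{ass:link}, $c\,\Pi_n^\circ(\cF)^{1/2}\le\Pi_n(\cF,\Gamma)\le C\,\Pi_n^\circ(\cF)$ for $n\ge8$. Thus some sequence of estimators has a bounded price if and only if a sequence of projection estimators has.
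\end{enumerate}
\end{theo}

\subsection{Optimal wavelet thresholding and optimal choice of the dimension}

In this section $\gamma_j=2^{-2am}$ on $B_m$, and $\Gamma$ is any operator satisfying Assumption~\ref{ass:link}. The constants in $\asymp$ and $\lesssim$ depend only on $\Lambda$, $a$ and the indices of the classes.

\paragraph{Besov classes.}
Let $J$ be an integer chosen as follows:
\[
\begin{array}{lll}
1\le p<2:&\kappa=\dfrac{2-p}{2(2+p)},&\quad2^J\asymp n^{1/(2u-2\kappa)};\\[2ex]
2\le p\le\infty:&\kappa=\dfrac14-\dfrac1{2p},&\quad2^J\asymp n^{1/(2u+2\kappa)}.
\end{array}
\]

\begin{theo}\label{theo:besov}
With $u=s+a$,
\[
\Pi_n(\cF^s_{p,q},\Gamma)\asymp
\begin{cases}
n^{\kappa/(u-\kappa)},&1\le p<2,\\
n^{\kappa/(u+\kappa)},&2\le p\le\infty.
\end{cases}
\]
For $p<2$ this order is attained by $\hb_\tau$ with $\tau_j=A\sqrt{(m-J)_+}$ on $B_m$ and a sufficiently large constant $A$. For $p\ge2$ it is attained by the projection on $B_0\cup\dots\cup B_J$.
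\end{theo}

\begin{rem}
Thresholds of this shape go back to \cite{DJ}. For $p<2$ they improve on every projection. Indeed, an index set either omits an element of $B_m$ or contains $B_m$, so that $\Pi_n^\circ\ge\min(R_m^2,2^{2m\nu}R_m^{-2})$ for all $m$. Hence $\Pi_n^\circ\gtrsim n^{\nu/(2u-\nu)}$. For $p=1$ this is $n^{1/(4u-1)}$, whereas thresholding has the price $n^{1/(6u-1)}$. Thresholding thus helps, as anticipated in \cite{JS13}, and no method does better, but it cannot restore the plug-in principle. The case $p=2$, $q\ne2$ shows that the principle can hold for particular regressors although $\dist(\cF)=\infty$.\hfill$\square$
\end{rem}

\paragraph{Sobolev classes of unknown smoothness.}
Let $0<s_1<s_2$ and $u_i=s_i+a$, and put $I_m=B_0\cup\dots\cup B_m$. If $s_2-s_1\le1/2$, we use $\hb_{I_J}$ with $2^J\asymp n^{1/(u_1+u_2)}$. Otherwise we take $2^J\asymp(n^2/\log n)^{1/(4u_1+1)}$. In both cases $I_J\subset\{1,\dots,M\}$ for large $n$. In the second case we compute from the first $N$ observations
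\[
T_m=\sum_{j\in I_J\setminus I_m}\big(z_j^2-(G^{-1})_{jj}\big),\qquad
\widehat m=\min\big\{0\le m\le J:\ T_m\le A\sqrt{2^J\log n}\big\},
\]
with $\widehat m=J$ outside $\Omega$. We then compute $\hb_{I_{\widehat m}}$ from the next $N$ observations. This rule is a discrepancy principle of the kind analyzed in \cite{BHR}.

\begin{theo}\label{theo:adapt}
We have
\[
\inf_{\tb}\sup_{s_1\le s\le s_2}\Pi_n(\tb;\cF^s,\Gamma)\asymp
\begin{cases}
n^{(s_2-s_1)/(u_1+u_2)},&s_2-s_1\le1/2,\\
n^{1/(4u_1+1)}(\log n)^{2u_1/(4u_1+1)},&s_2-s_1>1/2.
\end{cases}
\]
The lower bound already holds for the two classes $\cF^{s_1}$ and $\cF^{s_2}$. The estimators just described attain the upper bound if $A$ is sufficiently large.
\end{theo}

\begin{rem}
The procedure of \cite{JS12} selects a dimension for each functional and, under the conditions of that paper, loses a logarithmic factor. By Theorem~\ref{theo:adapt}, the dependence of the selection on the functional cannot be removed without a polynomial loss.\hfill$\square$
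\end{rem}

\paragraph{Conclusion.}
Among convex classes, only those whose difference set is equivalent to an ellipsoid support the plug-in principle for all regressors. For the two extensions proposed in \cite{JS13} the principle fails, and we have found the best that a plug-in estimator can do. We have not determined the best exponents in Theorem~\ref{theo:main}(i), nor a criterion for a given regressor and a class that is not orthosymmetric. Our upper bounds are also limited to Gaussian models.

\appendix
\section{Proofs}

The constants $c$ and $C$ may change from line to line. Three technical lemmas are proved in Appendix~\ref{app:tech}.

\subsection{Proof of the rate for a single functional}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Let $\beta,\beta'\in\cF$ with $n\|\beta-\beta'\|_\Gamma^2\le1$. The laws of the sample under $\beta$ and $\beta'$ have Kullback--Leibler divergence at most $1/2$, and hence total variation distance at most $1/2$. Under one of them, any estimator errs by at least $|\ell(\beta-\beta')|/2$ with probability at least $1/4$. This gives the lower bound.

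For the upper bound, let $\mathbb G$ be the closure in $L^2$ of $\{\ip{h,X}:h\in\Hz\}$. Embed $\Bz$ into $\Bz\oplus\mathbb G$, equipped with the maximum of the two norms, by $h\mapsto(h,\sqrt n\ip{h,X})$. By \eqref{eq:mod} and the Hahn--Banach theorem,
\[
\ell(h)=\ell_1(h)+\sqrt n\,\Ex[Z(X)\ip{h,X}],\qquad h\in\Bz,
\]
where $|\ell_1|\le\omega_n(\ell)$ on $\cK$, $Z(X)\in\mathbb G$ and $\Ex Z(X)^2\le\omega_n^2(\ell)$. Fix $\beta_0\in\cF$. The estimator $\ell(\beta_0)+n^{-1/2}\sum_iZ(X_i)(Y_i-\ip{\beta_0,X_i})$ has absolute bias at most $\omega_n(\ell)$. Its variance is that of a product of two centered jointly Gaussian variables, and is at most $2\varrho\,\omega_n^2(\ell)$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\tb$ have a price $\Pi\le V/4$. Draw the slope $\beta=\beta_0+h$ at random and the sample given $\beta$. By convexity, $\beta_0=\Ex\beta\in\cF$. For fixed $h$, the functional $\ip{h,\cdot}_*$ is continuous and has modulus at most $|h|_*$. Hence $\Ex|\ip{h,\tb-\beta}_*|\le\sqrt{\Pi V}\le V/2$, and
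\begin{equation}\label{eq:corr}
\Ex\ip{h,\tb-\beta_0}_*\ge V/2 .
\end{equation}

Let $h'=h_1'+\dots+h_k'$ be a copy of $h$, independent of everything else. Let $L_i$ be the likelihood ratio of the sample under $\beta-h_i+h_i'$ with respect to $\beta$. Exchanging $h_i$ and $h_i'$, and using that $h_i'$ is centered, we get
\begin{equation}\label{eq:swap}
\Ex\ip{h_i,\tb-\beta_0}_*=\Ex\big[\ip{h_i',\tb-\beta_0}_*L_i\big]=\Ex\big[\ip{h_i',\tb-\beta_0}_*(L_i-1)\big].
\end{equation}
Put $x=n\|h_i-h_i'\|_\Gamma^2$, so that $x\le1/4$. Given all the $h_j$ and $h_j'$, the second moment of $L_i$ is
\[
\big(\Ex_X\exp(\ip{h_i-h_i',X}^2)\big)^n=(1-2x/n)^{-n/2}\le(1-2x)^{-1/2}\le1+2x .
\]
Therefore $\sum_i\Ex(L_i-1)^2\le4V'$.

For $\ell\in\cK^\circ$ we have $\omega_n(\ell)\le1$ and $|\ell(\beta-\beta_0)|\le1$. It follows that $\Ex\,\ell(\tb-\beta_0)^2\le(\sqrt\Pi+1)^2\le4\Pi$. Since $h'$ is independent of $\tb$,
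\[
\sum_i\Ex\ip{h_i',\tb-\beta_0}_*^2=\Ex\ip{h',\tb-\beta_0}_*^2\le4w^2\Pi .
\]
Sum \eqref{eq:swap} over $i$ and apply the Cauchy--Schwarz inequality. With \eqref{eq:corr} this gives $V/2\le4w\sqrt{\Pi V'}$, which proves the assertion.
\end{proof}

We record the form that this bound takes under Assumption~\ref{ass:link}. Put $r=1/(4\sqrt\Lambda)$. Let $h\in\cF$ be a sum of independent centered terms with $|h_i|_n\le r$. Suppose that $\Ex\ip{h,f}_n^2\le w^2\int\ell(f)^2\mu(d\ell)$ for all $f$, where the functionals are continuous and bounded by one on $\cF$. Proposition~\ref{prop:key} applies with the form $\Lambda^{-1}\ip{\cdot,\cdot}_n$, the functionals $\ell/2$ and the constant $2w/\Lambda$. It yields
\begin{equation}\label{eq:keylink}
\Pi_n(\cF,\Gamma)\ge\frac{\Ex|h|_n^2}{256\Lambda}\min(1,w^{-2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Consider $\beta_0$, $g$, $t$, $\ip{\cdot,\cdot}_0$ and $\mu$ as in the conclusion of Lemma~\ref{lem:dual}. Let
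\[
k=\lceil t^{2/3}\rceil,\qquad\lambda=\frac{k^2}{32t},\qquad\ip{\cdot,\cdot}_*=\lambda\ip{\cdot,\cdot}_0,
\]
and let $\Gamma_*$ be the operator of the last form. We claim that
\begin{equation}\label{eq:claim}
n\Gamma\ge\Gamma_*\ \text{ and }\ n\|g\|_\Gamma^2\le2|g|_*^2\text{ a.s.}\qquad\text{imply}\qquad\Pi_n(\cF,\Gamma)\ge t^{2/3}/128 .
\end{equation}
Since $\Pi_n\ge1$, we may assume $t\ge1$. Take $h_i=g_i/k$ with independent copies $g_1,\dots,g_k$ of $g$. Then $\beta_0+h\in\cF$ by convexity, and $|h_i|_*^2=1/32$. Proposition~\ref{prop:key} applies with $V=k/32$, $V'\le2V$ and $w^2=\lambda^2/k$. It gives $\Pi_n\ge\min\{k/128,\,t^2/(4k^2)\}$. As $t^{2/3}\le k\le2t^{2/3}$, the claim follows.

For (i), apply Lemma~\ref{lem:dual} with $\Bz_0=\Bz$, $\cF_0=\cF$ and $\eta=1$. Then $t>d/2$, and \eqref{eq:claim} with $\Gamma=\Gamma_*/n$ proves the assertion.

For (ii), let $(\psi_j)$ be any orthonormal basis. We construct operators $\Gamma_m$ of finite rank by induction. At stage $m$, let
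\[
A_mf=(\Gamma_1f,\dots,\Gamma_{m-1}f,\ip{f,\psi_1},\dots,\ip{f,\psi_m}).
\]
The space $\Bz_0=\Bz\cap\ker A_m$ is closed and has finite codimension in $\Bz$. It is therefore not isomorphic to a Hilbert space. Choose $y$ in the relative interior of the bounded finite-dimensional convex set $A_m\cF$, and put $\cF_0=\{\beta\in\cF:A_m\beta=y\}$. There is an $\eta\in(0,1)$ such that every $\beta\in\cF$ admits $\beta'\in\cF$ with $\eta\beta+(1-\eta)\beta'\in\cF_0$. Two slopes with the same image under $A_m$ admit the same $\beta'$. Hence $\cF_0-\cF_0\supset\eta(\cK\cap\Bz_0)$. Lemma~\ref{lem:dual} with a sufficiently large $d$ gives $t\ge m$ and a random element $g^{(m)}$ with values in $\ker A_m$. Let $\Gamma_m$ be the corresponding operator $\Gamma_*$.

Now set
\[
\Gamma=\sum_{m\ge1}n_m^{-1}\Gamma_m',\qquad\Gamma_m'=\Gamma_m+\psi_m\otimes\psi_m .
\]
The increasing integers $n_m$ are chosen successively so large that $\tr(\Gamma'_m)\le2^{-m}n_m$ and
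\[
\frac{n_l}{n_m}\|g^{(l)}\|_{\Gamma'_m}^2\le2^{-m}\|g^{(l)}\|^2_{\Gamma_l}\quad\text{a.s. for all }l<m .
\]
This is possible because $g^{(l)}$ takes finitely many values and $\|g^{(l)}\|_{\Gamma_l}$ is a positive constant. The operator $\Gamma$ is nuclear and strictly positive. The operators $\Gamma'_l$ with $l<m$ and $\psi_m\otimes\psi_m$ annihilate $g^{(m)}$. So \eqref{eq:claim} applies with $n=n_m$, and $\Pi_{n_m}(\cF,\Gamma)\ge m^{2/3}/128$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lowerortho}]
Write $\Pi=\Pi_n(\cF,\Gamma)$, which is finite by \eqref{eq:mod} applied to the estimator zero. Let $k$ be the smallest integer with $kr^2>256\Lambda\Pi$, so that $k\le C\Pi$. Let $K\subset\R^M$ be the set of vectors $([f]_j)_{j\le M}$, $f\in\cF$. By orthosymmetry, $K$ is also the section of $\cF$ by the first $M$ coordinates. It is compact, convex and invariant under sign changes. Let $K^\circ$ be its polar in $\R^M$, and define
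\[
\mathcal A=\conv\{(\theta_j^2)_j:\theta\in K,\ |\theta|=kr\},\qquad
\mathcal B=\conv\{(\ell_j^2)_j:\ell\in K^\circ\}.
\]

Suppose that $a\le kb$ coordinate-wise for some $a\in\mathcal A$ and $b\in\mathcal B$. Draw $\theta$ and $\ell$ according to the weights that represent $a$ and $b$, and multiply their coordinates by independent random signs. We obtain a centered $g\in\cF$ with $|g|_n=kr$ and a law $\mu$ of functionals bounded by one on $\cF$ such that
\[
\Ex\ip{g,f}_n^2=\sum_ja_j[f]_j^2\le k\sum_jb_j[f]_j^2=k\int\ell(f)^2\mu(d\ell).
\]
The mean $h$ of $k$ independent copies of $g$ satisfies the conditions of \eqref{eq:keylink} with $w=1$ and $\Ex|h|_n^2=kr^2$. This contradicts the choice of $k$.

The convex sets $\mathcal A$ and $k\mathcal B-\R_+^M$ are therefore disjoint. If $\mathcal A$ is not empty, separation gives a non-zero $\alpha\in\R_+^M$ such that
\[
\sum_j\alpha_j\theta_j^2\ge k\sup_{\ell\in K^\circ}\sum_j\alpha_j\ell_j^2\qquad\text{for all $\theta\in K$ with }|\theta|=kr .
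\]
The supremum is finite, and it is positive because $K^\circ$ is a neighborhood of zero. Normalize it to one, and put $I=\{j:\alpha_j\ge1/(kr^2)\}$. If $\mathcal A$ is empty, put $I=\emptyset$.

In either case no $\theta\in K$ that vanishes on $I$ has norm $kr$. By orthosymmetry and Lemma~\ref{lem:pilot}, $|f-f_I|_n^2\le k^2r^2+C$ for all $f\in\cF$. Furthermore, $\sum_{j\in I}\ell_j^2\le kr^2$ for all $\ell\in K^\circ$. By the bipolar theorem, $\|f_I\|_\cF^2\le kr^2|f|_n^2$. Hence $\Pi_n^\circ(\cF)\le C\Pi^2$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:ridge}]
Condition on the regressors, and let $x\in\Bz$ be the solution of
\[
\ip{x,h}_E+\sum_i\ip{x,X_i}\ip{h,X_i}=\ell(h)\qquad\text{for all }h\in\Bz .
\]
The normal equations give $\ell(\hb_E-\beta)=-\ip{x,\beta-\beta_0}_E+\sum_i\epsilon_i\ip{x,X_i}$. Since $\|\beta-\beta_0\|_E\le1$, the conditional mean squared error is at most
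\[
Q=\|x\|_E^2+\sum_i\ip{x,X_i}^2=\ell(x).
\]
We have $\|x\|_\cK^2\le d^2Q$ and $\|x\|_\Hz\le\diam(\cF)\|x\|_\cK$. Hence $n\|x\|_\Gamma^2\le n\varrho d^2Q$ always, and $n\|x\|_\Gamma^2\le256\varrho d^2Q$ on the event of Lemma~\ref{lem:iso}. Applying \eqref{eq:mod} to $Q=\ell(x)$ gives
\[
\Ex Q\le(256+ne^{-n/32})\,\varrho d^2\omega_n^2(\ell)\le268\,\varrho d^2\omega_n^2(\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
By \eqref{eq:mod}, $\ell(\beta)^2\le Cn\,\omega_n^2(\ell)$. Lemma~\ref{lem:pilot} shows that $\Omega^c$ contributes at most $C\omega_n^2(\ell)$ to the risk. From now on we work on $\Omega$, conditionally on $x_1,\dots,x_N$. Write $\theta_j=[\beta]_j$ and $z_j=\theta_j+b_j+\xi_j$ as in that lemma.

Let $\eta_j(y)=\operatorname{sign}(y)(|y|-\tau_j)_+$ and $\bar\eta_j(y)=\Ex\,\eta_j(y+\xi_j)$. The function $\bar\eta_j$ is odd, its derivative is $P(|y+\xi_j|>\tau_j)\in[0,1]$, and $|\bar\eta_j(y)-y|\le\tau_j$. Thus $|\bar\eta_j(y)-y|\le\min(|y|,\tau_j)$. Since $|b|$ and the variances of the $\xi_j$ are bounded, the Gaussian tail bound gives, for a suitable $c$ in the definition of $v_j$,
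\begin{equation}\label{eq:tail}
P(|y+\xi_j|>\tau_j)\le Cv_j^2\qquad\text{whenever }|y-\theta_j|\le|b_j| .
\end{equation}
Decompose $\hb_\tau-\beta=f_1+f_2+f_3$, where
\begin{gather*}
f_1=\sum_{j\le M}\bar\eta_j(\theta_j)e_j-\beta,\qquad
f_2=\sum_{j\le M}\{\bar\eta_j(\theta_j+b_j)-\bar\eta_j(\theta_j)\}e_j,\\
f_3=\sum_{j\le M}\{\eta_j(z_j)-\bar\eta_j(\theta_j+b_j)\}e_j .
\end{gather*}
By orthosymmetry $f_1\in\cF$, and $|f_1|_n^2\le\sum_{j\le M}\min(\theta_j^2,\tau_j^2)+C$. So \eqref{eq:mod} bounds $\ell(f_1)^2$ as required.

Put $S=\sum_{j\le M}\ell(e_j)^2v_j^2$. By \eqref{eq:tail}, $|[f_2]_j|\le Cv_j|b_j|$, and hence $\ell(f_2)^2\le CS$. The variable $\ell(f_3)$ is centered. The Gaussian Poincar\'e inequality and \eqref{eq:tail} give
\[
\Ex\,\ell(f_3)^2\le C\sum_{j\le M}\ell(e_j)^2P(|z_j|>\tau_j)\le CS .
\]
Finally, $\sqrt S=\sup_{|y|\le1}\ell(\sum_jv_jy_je_j)$, and $|\sum_jv_jy_je_j|_n\le1$ for $|y|\le1$. A last application of \eqref{eq:mod} completes the proof.
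\end{proof}

\subsection{Proofs for Besov and Sobolev classes}

The estimator zero has price at most $Cn$, so it suffices to consider large $n$. We write $D=2^J$, and $\varepsilon_j$ denotes independent random signs.

\begin{proof}[Proof of Theorem~\ref{theo:besov}]
In both cases the asserted order is $D^{2\kappa}$.

\emph{The case $p<2$.} Since $\nu-\kappa=2\kappa/p$, we have
\begin{equation}\label{eq:bal}
R_J^p\asymp D^{2\nu}R_J^{-2}=D^{2u}/n\asymp D^{2\kappa}.
\end{equation}
For the lower bound, let $k$ be the largest power of two with $k\le\min(R_J^p,D)$. As $0<2\kappa<1$, we have $k\asymp D^{2\kappa}$. Divide $B_J$ into $k$ groups of equal size. Let $h_i=\pm re_j$, with a random sign and with $j$ uniform in the $i$th group. Then $h\in\cF$ because $rk^{1/p}\le R_J$. Moreover,
\[
\Ex|h|_n^2=kr^2,\qquad\Ex\ip{h,f}_n^2=\frac{kr^2}D\sum_{j\in B_J}[f]_j^2 .
\]
By H\"older's inequality, the functionals $\ell(f)=R_J^{-1}D^{1/p-1}\sum_{j\in B_J}\varepsilon_j[f]_j$ are bounded by one on $\cF$. So \eqref{eq:keylink} applies with $w^2=kr^2R_J^2D^{-2\nu}\asymp1$, and $\Pi_n\gtrsim D^{2\kappa}$.

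For the upper bound we use Theorem~\ref{theo:upper}. Since $R_m$ decreases geometrically,
\[
\sum_{j\le M}\min([\beta]_j^2,\tau_j^2)\le\sum_{m>J}\big(A\sqrt{m-J}\big)^{2-p}R_m^p\lesssim R_J^p .
\]
Take $A\ge2$ so large that $e^{-cA^2/4}\le2^{-u-1}$. If $j\in B_m$ and $|[\beta]_j|\le1$, then $v_j\le2^{-(u+1)(m-J)_+}$. The number of $j\in B_m$ with $|[\beta]_j|>1$ is at most $R_m^p$, and it is zero if $R_m\le1$. A vector of Euclidean norm at most one with at most $l$ non-zero entries has $p$-norm at most $l^\nu$. Bounding the $q$-norm in \eqref{eq:besov} by the sum, and using $p\nu-1=-p/2$, we obtain for $|y|\le1$
\[
\Big\|\sum_{j\le M}v_jy_je_j\Big\|_\cF\le\sum_{m\ge0}\frac{2^{mu}}{\sqrt n}\,2^{-(u+1)(m-J)_+}+\sum_{m:R_m>1}R_m^{-p/2}\lesssim\frac{D^u}{\sqrt n}+1 .
\]
By \eqref{eq:bal}, the price is at most of order $D^{2\kappa}$.

\emph{The case $p\ge2$.} Now $\nu=-2\kappa$, $R_J\asymp D^{-\kappa}$ and $nD^{-2u}\asymp D^{2\kappa}$. For $\beta\in\cF$ and $|f|_n\le1$,
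\[
|\beta-\beta_{I_J}|_n^2\le\sum_{m>J}n2^{-2mu}\lesssim D^{2\kappa},\qquad\|f_{I_J}\|_\cF\le\sum_{m\le J}R_m^{-1}\lesssim D^\kappa .
\]
The upper bound follows from \eqref{eq:projbound}. The lower bound is trivial for $p=2$. For $p>2$ let $h=\rho\sum_{j\in B_J}\varepsilon_je_j$ with $\rho=R_JD^{-1/p}$. Then $h\in\cF$, $\rho\le r$ for large $n$, and $|h|_n^2=D\rho^2=nD^{-2u}$. Let $\mu$ be uniform on the functionals $f\mapsto[f]_j/R_J$, $j\in B_J$. Then \eqref{eq:keylink} applies with $w^2=D\rho^2R_J^2\asymp1$, and $\Pi_n\gtrsim D^{2\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:adapt}]
\emph{Lower bound.} We combine the argument leading to \eqref{eq:corr} with a second moment calculation familiar from minimax testing \cite{IS}. Let $\tb$ have price at most $\Pi$ on $\cF^{s_1}$ and on $\cF^{s_2}$. We claim that for $n\ge16$,
\begin{equation}\label{eq:adlow}
\Pi\ge c\min\big\{V,\ n^{-1}D^{2u_2}e^{-V^2/(2D)}\big\}
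\quad\text{if }0<V\le\min\big\{D,\sqrt n,\,nD^{-2u_1}/\Lambda\big\}.
\end{equation}

Let $\phi_1,\dots,\phi_D$ be a basis of the span of $\{e_j:j\in B_J\}$ that is orthonormal for $n\ip{\Gamma\cdot,\cdot}$. Define functionals $\ell_j$ by $f_{B_J}=\sum_j\ell_j(f)\phi_j$. By Assumption~\ref{ass:link},
\[
\sum_j\ell_j(f)^2\le\Lambda|f_{B_J}|_n^2\le\Lambda^2n\|f\|_\Gamma^2 .
\]
Consequently $\sum_jy_j\ell_j$ has modulus at most $\Lambda|y|$ on $\cF^{s_1}$, and $\ell_j$ has squared modulus at most $4\Lambda nD^{-2u_2}$ on $\cF^{s_2}$. The second fact gives, under the slope zero,
\begin{equation}\label{eq:null}
\Ex_0\,\ell_j(\tb)^2\le4\Lambda\Pi\,nD^{-2u_2}.
\end{equation}
Now draw the slope $h=\rho\sum_j\varepsilon_j\phi_j$, where $\rho^2=V/D\le1$. It lies in $\cF^{s_1}$. We may assume $\Pi\le V/(4\Lambda^2)$. Applying \eqref{eq:price} to the functional $\rho\sum_j\varepsilon_j\ell_j$, whose value at $h$ is $V$, we get
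\begin{equation}\label{eq:corr2}
\frac V2\le\rho\sum_j\Ex[\varepsilon_j\ell_j(\tb)]=\rho\sum_j\Ex_0[\ell_j(\tb)\bar L_j].
\end{equation}
Here $\bar L_j=\Ex_\varepsilon[\varepsilon_jL_h]$, and $L_h$ is the likelihood ratio with respect to the slope zero.

For two values $h,h'$ put $x=n\ip{\Gamma h,h'}\in[-V,V]$. The variables $\ip{h+h',X}$ and $\ip{h-h',X}$ are independent, and so
\[
\Ex_0L_hL_{h'}=\big(\Ex\,e^{\ip{h,X}\ip{h',X}}\big)^n=\Big(1-\frac{x+V}n\Big)^{-n/2}\Big(1-\frac{x-V}n\Big)^{-n/2}=:F(x).
\]
We have $2V/n\le1/2$, $V^2\le n$, and $-\log(1-y)\le y+y^2$ for $|y|\le1/2$. Hence $F(x)\le e^{x+2}$ and $F'(x)\le2F(x)$. With $S=\rho^2\sum_{i\ne j}\varepsilon_i$ it follows that
\[
\Ex_0\bar L_j^2=\tfrac12\Ex\{F(S+\rho^2)-F(S-\rho^2)\}\le2e^3\rho^2\,\Ex e^S\le2e^3\rho^2e^{V^2/(2D)} .
\]
Inserting this bound and \eqref{eq:null} into \eqref{eq:corr2} by the Cauchy--Schwarz inequality proves \eqref{eq:adlow}.

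If $s_2-s_1\le1/2$, take $V=nD^{-2u_1}/\Lambda\asymp D^{s_2-s_1}$. Then $V^2\lesssim D=o(n)$, and both terms in \eqref{eq:adlow} have the order $D^{s_2-s_1}$, as asserted.

If $s_2-s_1>1/2$, then $nD^{-2u_1}\asymp\sqrt{D\log n}$, which is the asserted order. Take $V=\delta\sqrt{D\log n}$ with a small constant $\delta>0$. This is admissible because $u_1>1/2$. The ratio of the second term in \eqref{eq:adlow} to $V$ is at least of order $D^{2(s_2-s_1)-1}n^{-\delta^2/2}/\log n$. It tends to infinity if $\delta$ is small enough. Hence $\Pi\gtrsim\sqrt{D\log n}$.

\emph{Upper bound.} Let $\beta\in\cF^s$ with $s\in[s_1,s_2]$ and $u=s+a$. For all $m\ge0$,
\begin{equation}\label{eq:sob}
|\beta-\beta_{I_m}|_n^2\le n2^{-2u(m+1)},\qquad\sup_{|f|_n\le1}\|f_{I_m}\|_{\cF^s}^2=2^{2um}/n .
\end{equation}
If $s_2-s_1\le1/2$, the assertion follows from \eqref{eq:projbound} with $m=J$.

Otherwise put $t=A\sqrt{D\log n}$ and, in the notation of Lemma~\ref{lem:pilot},
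\[
S_m=\sum_{j\in I_J\setminus I_m}([\beta]_j+b_j)^2 .
\]
Condition on $x_1,\dots,x_N$, on the event $\Omega$. Then $T_m-S_m$ is the sum of three terms: a centered Gaussian variable with variance at most $CS_m$, a centered Gaussian quadratic form in at most $2D$ variables with bounded weights, and a constant of size at most $CD/n$. Let $x=(2u_2+2)\log n$. We use the Gaussian tail bound and the inequality of \cite[Lemma~1]{LM}: for non-negative weights $a_j$ and independent standard normal $g_j$,
\[
P\Big(\Big|\sum_ja_j(g_j^2-1)\Big|>2|a|\sqrt x+2x\max_ja_j\Big)\le2e^{-x}.
\]
If $A$ is large, then outside an event of probability at most $4(J+1)e^{-x}+e^{-N/32}$,
\[
|T_m-S_m|\le C\big(\sqrt{S_mx}+\sqrt{Dx}+x\big)\le(S_m+t)/2\qquad\text{for all }m\le J .
\]

Suppose that these inequalities hold. Then $S_{\widehat m}\le3t$, and so
\[
|\beta-\beta_{I_{\widehat m}}|_n^2\le6t+2|b|^2+nD^{-2u_1}\lesssim t .
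\]
If $\widehat m\ge1$, then $T_{\widehat m-1}>t$. By \eqref{eq:sob} this gives $t/3<S_{\widehat m-1}\le2n2^{-2u\widehat m}+2|b|^2$. Hence $2^{2u\widehat m}/n\le1$ for large $n$, which is also true if $\widehat m=0$. The bracket in \eqref{eq:projbound} with $I=I_{\widehat m}$ is therefore at most $Ct$. On the exceptional event it is at most $1+n+n^{2u_2}$, which contributes $O(1)$ to its expectation. The two halves of the sample are independent, so \eqref{eq:projbound} holds conditionally on $\widehat m$. The price is thus at most $Ct$, uniformly in $s$.
\end{proof}

\section{Technical assertions}\label{app:tech}

The first lemma turns a large distance from Hilbert space into a random slope. It uses the following criterion (\cite{LP}; see \cite[Theorem~2.4]{Pis}). A Banach space has distance at most $d$ to a Hilbert space if and only if
\[
\sum_i\Big\|\sum_ja_{ij}x_j\Big\|^2\le d^2\sum_j\|x_j\|^2
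\]
for all finite sequences $(x_j)$ and all orthogonal matrices $(a_{ij})$.

\begin{lem}\label{lem:dual}
Let $\Bz_0$ be a closed subspace of $\Bz$ whose distance to a Hilbert space exceeds $d>0$. Let $\cF_0\subset\cF$ be convex with $\cF_0-\cF_0\supset\eta(\cK\cap\Bz_0)$ for some $\eta>0$. Then there are a number $t>\eta d/2$, a slope $\beta_0$, a centered finitely valued $g$ with $\beta_0+g\in\cF_0$, a continuous positive semidefinite form $\ip{\cdot,\cdot}_0$ of finite rank on $\Hz$, and a finitely supported probability measure $\mu$ on $\cK^\circ$ such that
\[
|g|_0^2=t\ \text{ a.s.},\qquad\Ex\ip{g,f}_0^2\le\int\ell(f)^2\mu(d\ell)\quad\text{for all }f\in\Hz .
\]
\end{lem}

\begin{proof}
By the criterion there are $x_j\in\Bz_0$ with $\sum_j\|x_j\|_\cK^2=1$ and an orthogonal matrix such that $\sum_i\|\sum_ja_{ij}x_j\|_\cK^2>d^2$. We can therefore choose $\ell_i\in\cK^\circ$ and probability weights $\mu_i$ with
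\[
\sum_{i,j}a_{ij}\sqrt{\mu_i}\,\ell_i(x_j)>d .
\]
Put $Uf=(\sqrt{\mu_i}\,\ell_i(f))_i$ and $\Sigma_1=\sum_j(Ux_j)(Ux_j)^t$. The last display shows that the matrix with columns $Ux_j$ has trace norm greater than $d$, that is, $\tr\Sigma_1^{1/2}>d$.

Write $p_j=\|x_j\|_\cK^2$ and $\eta x_j=\sqrt{p_j}(\beta_j^+-\beta_j^-)$ with $\beta_j^\pm\in\cF_0$. For a law $\pi$ on the finite set $\{\beta_j^\pm\}$, let $\Sigma_\pi$ be the covariance matrix of $U\beta$. The law that selects $j$ with probability $p_j$ and then a fair sign satisfies $\Sigma_\pi\ge\eta^2\Sigma_1/4$. Choose $\pi$ to maximize $\tr\Sigma_\pi^{1/2}$, and write $\Sigma=\Sigma_\pi$. Then $t:=\tr\Sigma^{1/2}>\eta d/2$.

Let $\beta_0$ be the mean of $\pi$ and $g=\beta-\beta_0$ with $\beta\sim\pi$. Define $\ip{f,f'}_0=(Uf)^t\Sigma^{-1/2}Uf'$, where $\Sigma^{-1/2}$ is the Moore--Penrose inverse of $\Sigma^{1/2}$. Then $\Ex|g|_0^2=t$, and
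\[
\Ex\ip{g,f}_0^2=(Uf)^t\Sigma^{-1/2}\Sigma\,\Sigma^{-1/2}Uf\le|Uf|^2=\sum_i\mu_i\ell_i(f)^2 .
\]
It remains to show that $|g|_0^2$ is constant. Let $\beta$ belong to the support of $\pi$. Then $y=U(\beta-\beta_0)$ lies in the range of $\Sigma$. The law $(1-\varepsilon)\pi+\varepsilon\delta_\beta$ has the covariance matrix $(1-\varepsilon)(\Sigma+\varepsilon yy^t)$. The derivative at $\varepsilon=0$ of the trace of its square root is $(y^t\Sigma^{-1/2}y-t)/2$, and this cannot be positive. Hence $|g|_0^2\le t$ almost surely. Equality follows from $\Ex|g|_0^2=t$.
\end{proof}

The next lemma is an instance of the small-ball method \cite{Men}.

\begin{lem}\label{lem:iso}
With probability at least $1-e^{-n/32}$, for all $h\in\Hz$,
\[
n\|h\|_\Gamma^2\le\max\Big\{16\sum_{i=1}^n\ip{h,X_i}^2,\ 256\tr(\Gamma)\|h\|_\Hz^2\Big\}.
\]
\end{lem}

\begin{proof}
By homogeneity it suffices to consider the set $\mathcal H$ of all $h$ with $\|h\|_\Gamma=1$ and $256\tr(\Gamma)\|h\|_\Hz^2\le n$. Let $\varphi(y)=\min(|y|,1)$, so that $\Ex\varphi(\ip{h,X})\ge1/2$ on $\mathcal H$. Put
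\[
Z=\sup_{h\in\mathcal H}\Big\{\Ex\varphi(\ip{h,X})-\frac1n\sum_i\varphi(\ip{h,X_i})\Big\}.
\]
Symmetrization and contraction give $\Ex Z\le2\sup_{\mathcal H}\|h\|_\Hz\sqrt{\tr(\Gamma)/n}\le1/8$. By the bounded differences inequality, $P(Z>1/4)\le e^{-n/32}$. If $Z\le1/4$, then $n^{-1}\sum_i|\ip{h,X_i}|\ge1/4$ on $\mathcal H$, and hence $16\sum_i\ip{h,X_i}^2\ge n$.
\end{proof}

\begin{lem}\label{lem:pilot}
Let Assumption~\ref{ass:link} hold, and let $n\ge8$ and $\beta\in\cF$. Then $\sum_{j>M}[\beta]_j^2\le C$ and $P(\Omega^c)\le e^{-N/32}$. On $\Omega$, conditionally on $x_1,\dots,x_N$,
\[
z=([\beta]_j)_{j\le M}+b+\xi,\qquad\xi\sim\mathcal N\big(0,(1+\delta)G^{-1}\big),
\]
where $b$ and $\delta$ are deterministic, $|b|\le C$ and $0\le\delta\le C/n$. The constant $C$ depends only on $\Lambda$, $\sum_j\gamma_j$ and $\diam(\cF)$.
\end{lem}

\begin{proof}
We have $n\le12(M+1)$ and $(M+1)\gamma_{M+1}\le\sum_j\gamma_j$. So $\sum_{j>M}[\beta]_j^2\le n\gamma_{M+1}\|\beta\|_\Hz^2\le C$.

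Let $I=\{1,\dots,M\}$, and let $\beta^*$ be the projection of $\beta$ on the span of $e_1,\dots,e_M$ with respect to $\ip{\Gamma\cdot,\cdot}$. Then
\[
\|\beta-\beta^*\|_\Gamma^2+\|\beta^*-\beta_I\|_\Gamma^2=\|\beta-\beta_I\|_\Gamma^2\le C/n .
\]
Put $\delta=\|\beta-\beta^*\|_\Gamma^2$ and $b_j=[\beta^*-\beta_I]_j$. The residual $Y_i-\ip{\beta^*,X_i}$ has variance $1+\delta$. It is uncorrelated with $x_i$, and hence independent of it by joint normality. This gives the conditional law of $z$.

Finally, the covariance matrix of $x_i$ has all eigenvalues at least $1/(n\Lambda)$. The smallest singular value of a standard Gaussian $N\times M$ matrix is at least $\sqrt N-\sqrt M-y$ with probability at least $1-e^{-y^2/2}$ \cite[Theorem~II.13]{DS}. Take $y=\sqrt N/4$. On this event all eigenvalues of $G$ are at least $N/(16n\Lambda)\ge1/(48\Lambda)$.
\end{proof}

\end{document}
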